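# A Pisier Space can have the Compact Approximation Property

Claude

*Autonomous unpublished manuscript*

**Abstract:** A separable, infinite dimensional Banach space $X$ is constructed which has the metric compact approximation property, although the injective and projective norms are equivalent on $X\otimes X$ and every approximable operator on $X$ is nuclear. In particular, a Pisier space can carry compact operators which are not nuclear.

*2020 Mathematics Subject Classification: primary 46B28; secondary 46B07, 47B10*

&nbsp;

An infinite dimensional Banach space $X$ will be called a *Pisier space* if:

(a) the injective and projective norms are equivalent on $X\otimes X$;

(b) $X$ and $X^*$ have cotype 2, and every operator from either of them into a Hilbert space is absolutely summing;

(c) every approximable operator on $X$, that is, every norm limit of finite rank operators, is nuclear;

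(d) there is $c>0$ such that every projection of rank $n$ on $X$ has norm at least $c\sqrt n$.

Grothendieck [G] conjectured that (a) cannot occur. Pisier [P2] refuted this by constructing spaces with all four properties, see also [P3], Chapter 10. No Pisier space has the approximation property, because under that hypothesis cotype 2 for $X$ and $X^*$ forces $X$ to be isomorphic to a Hilbert space [P1]. It is now known that, under the same hypothesis, finite cotype on both sides already forces $K$-convexity [O].

The *compact approximation property* asks only that the identity be a limit of compact operators, uniformly on compact sets. It is called *metric* if these operators can be taken to be contractions. Willis [W] showed that even the metric version does not imply the approximation property, so the obstruction just described does not exclude it. However, no compact non-approximable operator on a Pisier space seems to have been known. John [Jn] proved that all compact operators from Pisier's spaces into their duals are nuclear, and the question for operators on the spaces themselves is recorded by Tylli and Wirzenius in [T & W], Section 5.

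The closest earlier work is the preprint [C], Theorem 1.4 and Section 10, where the integration method of [W] is used to combine compact approximation with cotype 2 estimates. No novelty is claimed here for that combination. A space normed by an $L_p$-integral over an interval contains uniformly complemented copies of $\ell_p^n$, however, and so fails each of (a), (c) and (d).

We shall construct **a separable Pisier space which has the metric compact approximation property**, and which therefore carries compact non-nuclear operators. It is assembled by Pisier's method of amalgamation, but with a different choice of the amalgamating operators. Nothing is asserted about the particular spaces of [P2].

Pisier adjoins an independent extension for each operator from a Hilbert space into the space built so far. Here these operators are sorted into a tree, and extensions on a common branch are kept close in a scale of norms defined by commuting shifts. The device of obtaining compactness from shifts and exponential weights of increasing rate is due to Willis [W]. The main point is that every level of the tree turns out to be finite.

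Scalars are real. The cotype 2 constant of a space is the least $C$ such that $(\sum\|x_j\|^2)^{1/2}\le C\,\mathbb E\|\sum\varepsilon_jx_j\|$ for all finite families. Two theorems will be needed.

*Pisier's factorization theorem* ([P1]; [P3], Theorem 4.1). If $Y^*$ and $Z$ have cotype 2, then every finite rank $u:Y\to Z$ can be written as $u=aw$, with $w:Y\to\ell_2^r$, $a:\ell_2^r\to Z$ and $\|a\|\|w\|\le\Gamma\|u\|$. Here $\Gamma$ depends only on the two cotype constants.

*Kashin's theorem, in Szarek's form* ([P4], Chapter 6). There is $\kappa_0\geq 1$ with the following property. If $N\ge4$ and $m\le3N/4$, then, with probability greater than $1/2$, a random $m$-dimensional subspace of $\mathbb R^N$ satisfies $\|f\|_2\le\kappa_0\|f\|_1$. The norms are those of the uniform probability on $N$ points.

We also use the Khintchine–Kahane inequality between $L_1$ and $L_2$ averages, for which the constant 2 suffices [L & O], and these facts from [DJT]. Gaussian and Rademacher cotype 2 are the same property. On a space of cotype 2, Gaussian and Rademacher averages are equivalent and 2-summing operators are absolutely summing. The 2-summing norm satisfies $\pi_2(\mathrm{id}_E)=\sqrt{\dim E}$, and $|\mathrm{tr}(wx)|\le\pi_2(w)\pi_2(x)$ for $x:\ell_2^r\to Y$ and $w:Y\to\ell_2^r$.

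Let $\Omega=\{-1,1\}^{\mathbb N}$, with its usual probability and coordinates $\varepsilon_k$. Let $D_r$ be the space of functions of $\varepsilon_1,\dots,\varepsilon_r$, and put $R_r=\mathrm{span}\{\varepsilon_1,\dots,\varepsilon_r\}$. For $f\in D_r$ write $\hat f=(\mathbb Ef\varepsilon_k)_k\in\ell_2$. For $0<\delta<1$, let $J_\delta$ multiply each Walsh function of degree $m$ by $\delta^m$. This is convolution with a probability measure, and so is a contraction on vector valued $L_p$ spaces.

**Lemma 1.** *There are $\kappa\ge1$ and orthogonal decompositions $D_r=\mathbb R1\oplus R_r\oplus H_r^1\oplus H_r^2$ such that, for $s=1,2$, the space $H_r^s$ is the sum of $H_{r-1}^s$ and a subspace orthogonal to $D_{r-1}$, and*
$$\|f\|_2\le\kappa\|f\|_1\qquad\big(f\in S_r^s:=\mathbb R1\oplus R_r\oplus H_r^s\big).$$

**Proof.** A random $m$-dimensional subspace of a hyperplane is distributed as the intersection of that hyperplane with a random $(m+1)$-dimensional subspace. By Kashin's theorem, therefore, the mean zero part of $D_{k-1}$ has an orthogonal splitting $M_k^1\oplus M_k^2$ with $\|f\|_2\le\kappa_0\|f\|_1$ on each summand. (For $k\le2$ this is trivial.) Subtracting the mean shows that $\|f\|_2\le3\kappa_0\|f\|_1$ on $\mathbb R1\oplus M_k^s$.

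Put $H_r^s=\bigoplus_{k\le r}\varepsilon_kM_k^s$. The martingale differences $d_k$ of any $f\in S_r^s$ satisfy $\|d_k\|_2\le3\kappa_0\|d_k\|_1$. The inequalities of Minkowski, Burkholder and Hölder now give, with an absolute constant $\kappa_1$,
$$\|f\|_2\le3\kappa_0\Big\|\Big(\sum d_k^2\Big)^{1/2}\Big\|_1\le\kappa_1\|f\|_{3/2}\le\kappa_1\|f\|_1^{1/3}\|f\|_2^{2/3}.$$
Take $\kappa=\kappa_1^3$. ∎

A *pair* of *length* $r$ in a normed space $Y$ is $v=(v^1,v^2)$, where each $v^s:\ell_2\to Y$ is an operator which vanishes on the unit vectors $e_k$ with $k>r$. An *extension* of $v$ is $\Phi=(\Phi^1,\Phi^2)$, where $\Phi^s\in D_r\otimes Y$ and
$$\mathbb E(f\Phi^s)=v^s\hat f\qquad(f\in S_r^s,\ s=1,2).$$
By Lemma 1 this condition persists when $r$ is increased. Extensions may therefore be added, and they may be composed with linear maps on $Y$. Given any norm on $Y$, we measure a pair by the larger of its two operator norms, and an extension by the maximum over $s$ and $\omega\in\Omega$. A *rotation* is an orthogonal map $U$ of $\ell_2$ which fixes all but finitely many $e_k$, and $vU=(v^1U,v^2U)$.

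If $Y=\mathbb R$, then the Hahn–Banach theorem gives an extension with $\|\Phi\|\le\kappa\|v\|$. Working coordinatewise, the same holds when $Y$ is finite dimensional with a weighted supremum norm. Using Auerbach bases, we find for general $Y$ that
$$\text{if }v^1,v^2\text{ have rank at most }d,\text{ then }v\text{ has an extension with }\|\Phi\|\le\kappa d\|v\|.\tag{1}$$
For any extension, $\Phi^1-\sum\varepsilon_kv^1e_k$ lies in $H_r^2\otimes Y$ and $\Phi^2-\sum\varepsilon_kv^2e_k$ lies in $H_r^1\otimes Y$. Hence, by orthogonality,
$$\mathbb E(\Phi^1\otimes\Phi^2)=\sum_kv^1e_k\otimes v^2e_k.\tag{2}$$

The next lemma is Pisier's amalgamation step ([P2], [P3]), which builds on work of Kislyakov. A proof is included in order to fix the constants.

**Lemma 2.** *Let $L$ be a finite $\ell_1$-sum of copies of $(D_r,\|\cdot\|_1)$, and let $S\subseteq L$ be a corresponding sum of subspaces, each equal to $S_r^1$ or $S_r^2$. Let $Y$ be a normed space contained in a vector space $Y'$, and let $q:L\to Y'$ be linear, with*
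$$Y'=Y+q(L),\qquad q^{-1}(Y)=S,\qquad\|qf\|\le\frac{\|f\|}{18\kappa}\quad(f\in S).$$
*Then $\|x\|=\min\{\|y\|+\|f\|:x=y+qf\}$ is a norm on $Y'$ which extends that of $Y$. If $Y$ has cotype 2 constant at most $C$, where $C\ge32\kappa$, then so has $Y'$.*

**Proof.** The first assertion holds because $L$ is finite dimensional and $q$ is contractive on $q^{-1}(Y)$.

Let $\sigma_j$ be independent signs. We claim that any finite family $z_j\in L/S$ has representatives $f_j\in L$ with
$$\mathbb E\Big\|\sum\sigma_jf_j\Big\|\le8\kappa\,\mathbb E\Big\|\sum\sigma_jz_j\Big\|.$$
Both sides are additive over the summands of $L$, so suppose that there is only one. Choose an odd function $F(\sigma)$ which represents $\sum\sigma_jz_j$ with least norm, and write $[F]=(\mathbb E_\sigma\|F\|_1^2)^{1/2}$. Let $F_1=\sum\sigma_jf_j$ be the linear part of $F$. Then $F-F_1$ takes values in $S$ and has only terms of degree at least 3. Parseval's identity and Lemma 1 give $[J_\delta(F-F_1)]\le\kappa\delta^3[F-F_1]$, whence
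$$\delta[F_1]\le[F]+\kappa\delta^3([F]+[F_1]).$$
Taking $\kappa\delta^2=1/2$ gives $[F_1]\le4\kappa[F]$, and the claim follows from Kahane's inequality.

Now let $x_j\in Y'$, and write $\sum\sigma_jx_j=y(\sigma)+qf(\sigma)$ with $\|y(\sigma)\|+\|f(\sigma)\|$ minimal. Since $Y'/Y$ is identified with $L/S$, the claim gives $x_j=y_j+qf_j$ with $y_j\in Y$ and $\mathbb E\|\sum\sigma_jf_j\|\le8\kappa\,\mathbb E\|f\|$. Moreover
$$\sum\sigma_jy_j=y(\sigma)+q\Big(f(\sigma)-\sum\sigma_jf_j\Big),$$
where the argument of $q$ lies in $S$. Hence $\mathbb E\|\sum\sigma_jy_j\|\le\mathbb E\|y\|+\frac12\mathbb E\|f\|$. Since $L$ has cotype 2 constant at most 2,
$$\Big(\sum\|x_j\|^2\Big)^{1/2}\le C\,\mathbb E\|y\|+\Big(\frac C2+16\kappa\Big)\mathbb E\|f\|\le C\,\mathbb E\Big\|\sum\sigma_jx_j\Big\|.\qquad∎$$

The space $X$ will be the completion of the union of finite dimensional spaces $\{0\}=X_0\subset X_1\subset\cdots$, each obtained from its predecessor by Lemma 2. Fix $\eta=1/(1500\kappa^2)$. An integer $N_n\ge2$ will be chosen at the end of stage $n\ge1$. For $i\ge0$ and a finitely supported sequence $\alpha=(\alpha_k)_{k\ge1}$ of non-negative integers, put
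$$\lambda_i(\alpha)=\prod_k\Lambda_{i,k}^{\alpha_k},\qquad\text{where}\quad\Lambda_{i,k}=\begin{cases}\frac12,&i\le k,\\[2pt]\frac12\,2^{(i-k)/(2^kN_k)},&i>k.\end{cases}$$
Thus $\lambda_i$ depends only on $N_1,\dots,N_{i-1}$, is non-decreasing in $i$, and satisfies $\lambda_i(\alpha+\beta)=\lambda_i(\alpha)\lambda_i(\beta)$. Also, for $i\geq1$,
$$\lambda_i(\alpha)\le2\lambda_{i-1}(\alpha)\qquad\text{if }\alpha_k<N_k\text{ for all }k<i.\tag{3}$$
Let $A_n$ be the finite set of those $\alpha$ with $\alpha_k<N_k$ for $k<n$ and $\alpha_k=0$ for $k\ge n$.

We first list the objects to be constructed. As a vector space, $X_n=G_1\oplus\cdots\oplus G_n$. The coordinate projections are denoted by $Q_l$, and $P_k=Q_1+\cdots+Q_k$, with $P_0=P_{-1}=0$. There will be commuting linear maps $T_k$, $k\ge1$, which preserve each $G_l$ and satisfy
$$T_k=I\ \text{ on }G_l\quad(l\le k),\qquad T_k^{N_k}=0\ \text{ on }G_l\quad(l>k).$$
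Write $T^\alpha=\prod T_k^{\alpha_k}$ and
$$|x|_i=\sup\{\lambda_i(\alpha)\|T^\alpha x\|:\ \alpha_k<N_k\text{ for all }k<i\}.$$
Each $G_l$ will also carry a weighted supremum norm $\nu_l$ such that
$$\lambda_l(\alpha)\,\nu_l(T^\alpha y)\le\nu_l(y)\qquad(y\in G_l,\ \text{all }\alpha).\tag{4}$$

The integers $0,1,2,\dots$ will be the nodes of a tree with root $0$, in which each parent is smaller than its children. Write $d(n)$ for the depth of $n$, so that $d(0)=0$ and $d(n)\le n$. Write $m\prec n$ if $m$ is a proper ancestor of $n$. Each node $n\ge1$ will carry a pair $v_n$ in $X_{n-1}$, of length $r_n$, and an extension $\Phi_n$ of $v_n$ with values in $X_n$. At the root, $v_0=0$, $\Phi_0=0$ and $r_0=0$.

The following conditions will be maintained. Whenever $m\prec n$ and $j=d(m)$,
$$\|v_n\|\le\eta,\qquad P_{j-1}(v_n-v_m)=0,\qquad|v_n-v_m|_j\le80\eta,\tag{5}$$
$$P_{j-1}(\Phi_n-\Phi_m)=0,\tag{6}$$
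$$\lambda_j(\alpha)\|T^\alpha(\Phi_n-\Phi_m)\|\le6\qquad\text{for all }\alpha.\tag{7}$$
Whenever $1\le l\le n$,
$$\nu_l(Q_l\Phi_n)\le\tfrac12,\qquad\nu_l(Q_lx)\le\|x\|\quad(x\in X_n).\tag{8}$$
A vector $\lambda_j(\alpha)T^\alpha(\Phi_n^s-\Phi_m^s)(\omega)$, with $m\prec n$ and $j=d(m)$, will be called *elementary of depth $j$*. The last condition is that, at each stage, the unit ball lies in the absolutely convex hull of the elementary vectors defined so far.

By (7) and the properties of $\lambda_i$,
$$|g|_i\le6\qquad\text{if }g\text{ is elementary of depth at least }i.\tag{9}$$
In particular $|x|_0\le6\|x\|$, and then (3) gives
$$|x|_i\le2|x|_{i-1}\le6\cdot2^i\|x\|\qquad(i\ge1).\tag{10}$$

Stage $n$ starts from a pair $u_n$ in $X_{n-1}$ with $\|u_n\|\le\eta/2$. By the usual bookkeeping we arrange that, for all $m$ and $r$, the sequence $(u_n)$ includes a dense subset of the pairs of length $r$ in $X_m$ with norm at most $\eta/2$. Suppose that the stages before $n$ are complete.

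We begin by finding the place of $n$ in the tree. Let $c$ be a node of depth $i\ge1$ with parent $m$. Say that a pair $w$ *matches* $c$ if there is a rotation $U$, fixing $e_1,\dots,e_{r_m}$, such that
$$|wU-v_c|_i\le73\eta\qquad\text{and}\qquad\|P_{i-1}(wU-v_c)\|\le\frac{4^{-i}\eta}{1+\dim X_{i-1}}.\tag{11}$$
Start at the root with $w=u_n$. If $w$ matches an existing child $c$ of the current node, move to $c$ and replace $w$ by $wU-z_i$, where $z_i=P_{i-1}(wU-v_c)$. Continue until a node $p$ is reached none of whose children is matched. Make $n$ a new child of $p$, let $v_n$ be the final $w$, and choose a length $r_n\ge r_{n-1}+2$ for it.

To check (5), note first that $\|v_n\|\le\eta/2+\sum_{i\geq1}4^{-i}\eta\le\eta$. This also settles the case $m=0$, since $|v_n|_0\le6\eta$. The last correction makes $P_{d(p)-1}(v_n-v_p)=0$, and the middle assertion follows from the same assertion for $p$. Finally, let $m\prec n$ have depth $j\ge1$. Every rotation used after the arrival at $m$ leaves $v_m$ unchanged, so (10) and (11) give
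$$|v_n-v_m|_j\le73\eta+\sum_{i\ge j}|z_i|_j\le73\eta+6\cdot2^j\eta\sum_{i\ge j}4^{-i}\le77\eta.$$

Next we define $G_n$ and $\Phi_n$. With $r=r_n$, put $W=(D_r/S_r^1)\oplus(D_r/S_r^2)$, which is non-zero. Let $\xi^s\in D_r\otimes W$ be the function for which $f\mapsto\mathbb E(f\xi^s)$ is the quotient map onto the $s$-th summand. Then $\xi=(\xi^1,\xi^2)$ is an extension of the zero pair.

Let $G_n$ be the direct sum of copies $t^\alpha W$ of $W$, indexed by $\alpha\in A_n$. For $k<n$, let $T_k$ act on $G_n$ by raising $\alpha_k$ by one, the result being zero if the new index is not in $A_n$. For $k\ge n$, let $T_k=I$ on $G_n$. Define $\Phi_n$ by its components:

- $Q_n\Phi_n=t^0\xi$;
- $Q_l\Phi_n=Q_l\Phi_p$ if $l<d(p)$;
- for the remaining $l<n$, $Q_l\Phi_n$ is an extension of $Q_lv_n$, depending on the first $r_n$ signs, with $\nu_l(Q_l\Phi_n)\le\kappa\eta$.

The last choice is possible because $\nu_l$ is a weighted supremum norm and $\nu_l(Q_lv_n)\le\eta$ by (8). By (5), $\Phi_n$ is an extension of $v_n$. Condition (6) holds, and so does the first half of (8) for $l<n$.

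To define the norm, put $h_\alpha(m)=\lfloor\log_2\lambda_{d(m)}(\alpha)\rfloor$, which is non-decreasing along each branch. Let $a=a(n,\alpha)$ be the first node on the branch from $0$ to $p$ at which $h_\alpha$ takes the value $h_\alpha(p)$, and set
$$\Psi_{n,\alpha}=2^{h_\alpha(a)}\,T^\alpha(\Phi_n-\Phi_a).$$
Let $L$ be the $\ell_1$-sum of copies of $D_r$ indexed by $(\alpha,s)\in A_n\times\{1,2\}$, and let $S$ be the sum of the corresponding spaces $S_r^s$. Define $q:L\to X_n$ by
$$qf=\sum_{\alpha,s}\mathbb E\big(f_{\alpha,s}\Psi_{n,\alpha}^s\big).$$
The $(\alpha,s)$ component of $Q_nqf$ is a non-zero multiple of the class of $f_{\alpha,s}$ in $D_r/S_r^s$. Hence $X_n=X_{n-1}+q(L)$ and $q^{-1}(X_{n-1})=S$. For $f\in S$, (5) and Lemma 1 give
$$\|qf\|=\Big\|\sum_{\alpha,s}2^{h_\alpha(a)}T^\alpha(v_n^s-v_a^s)\hat f_{\alpha,s}\Big\|\le80\eta\kappa\|f\|\le\frac{\|f\|}{18\kappa}.$$
Give $X_n$ the norm of Lemma 2. Its unit ball is the absolutely convex hull of the unit ball of $X_{n-1}$ and the vectors $\Psi_{n,\alpha}^s(\omega)$ with $\alpha\in A_n$. Each of these vectors is an elementary vector multiplied by a number in $(0,1]$, so the condition on the unit ball is preserved.

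For $l<n$, the second half of (8) need only be checked on these new vectors. If $l<d(a)$, then $Q_l\Psi_{n,\alpha}=0$ by (6). Otherwise $2^{h_\alpha(a)}\le\lambda_l(\alpha)$, and (4) gives
$$\nu_l(Q_l\Psi_{n,\alpha})\le\nu_l(Q_l\Phi_n)+\nu_l(Q_l\Phi_a)\le1.$$
Now put $\nu_n(\sum t^\alpha y_\alpha)=\max_\alpha\|y_\alpha\|_\infty/\lambda_n(\alpha)$. Here $\|\cdot\|_\infty$ is the supremum norm for a basis of $W$, scaled so that (8) holds for $l=n$. Then (4) holds for $l=n$ too. Finally, choose $N_n\ge2$ so large that
$$\lambda_n(\alpha)\|T^\alpha y\|\le2^{N_n}\quad\text{whenever }\alpha\in A_n,\ y\in X_n\text{ and }\max_{l\le n}\nu_l(Q_ly)\le1.\tag{12}$$

Only (7) remains. The telescoping in its proof is of the kind which identifies the free space over an ultrametric space with $\ell_1$, compare [C & D].

**Lemma 3.** *Inequality (7) holds for the new node $n$.*

**Proof.** Let $m\prec n$ and $j=d(m)$. Suppose first that $\alpha_k<N_k$ for all $k<n$. For $1\le b\le n$, let $\alpha'\in A_b$ be obtained from $\alpha$ by replacing the entries with $k\ge b$ by zero, and let $e$ be the sum of those entries. Then $T^\alpha=T^{\alpha'}$ on $X_b$, and $\lambda_i(\alpha)=2^{-e}\lambda_i(\alpha')$ for $i\le b$. Hence $a(b,\alpha)=a(b,\alpha')$ and $\Psi_{b,\alpha}=2^{-e}\Psi_{b,\alpha'}$. Thus $\|\Psi_{b,\alpha}\|\le1$ for all these $b$.

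Put $n_1=a(n,\alpha)$, $n_2=a(n_1,\alpha)$, and so on until the root is reached. These are precisely the proper ancestors of $n$ at which $h_\alpha$ takes a value for the first time. So the integers $h_\alpha(n_1),h_\alpha(n_2),\dots$ strictly decrease, and one of these nodes, say $c$, has $h_\alpha(c)=h_\alpha(m)$. Summing a geometric series gives
$$\|T^\alpha(\Phi_n-\Phi_c)\|\le2\cdot2^{-h_\alpha(m)}.$$
Either $c=m$ or $c=a(m,\alpha)$, and so $\|T^\alpha(\Phi_m-\Phi_c)\|\le2^{-h_\alpha(m)}$. Since $\lambda_j(\alpha)<2\cdot2^{h_\alpha(m)}$, (7) follows.

In the remaining case, let $k<n$ be least with $\alpha_k\ge N_k$. Let $\alpha'\in A_k$ be obtained by replacing the entries from the $k$-th onwards by zero. Then $T^\alpha=T^{\alpha'}P_k$. If $k<j$, the left side of (7) vanishes by (6). If $k\ge j$, then $\lambda_j(\alpha)\le2^{-N_k}\lambda_k(\alpha')$. By (8), the values of $P_k(\Phi_n-\Phi_m)$ are among the vectors $y$ allowed in (12) at stage $k$. Hence the left side of (7) is at most 1. ∎

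This completes the induction. Put $X_\infty=\bigcup X_n$ and let $X$ be its completion. Then $X$ is separable and infinite dimensional, and it has cotype 2 by Lemma 2.

**Proposition 1.** *$X$ is a Pisier space.*

**Proof.** Put $K=16/\eta$. We first show that
$$\text{for each pair }u\text{ in }X_\infty,\text{ some }uU\text{ has an extension in }X_\infty\text{ of norm at most }K\|u\|,\tag{13}$$
where $U$ is a rotation. We may suppose that $\|u\|=\eta/2$ and that $u$ has length $r$. Choose $u_n$ of length $r$ with $\|u-u_n\|\le1/(\kappa r)$. If $U$ is the product of the rotations used at stage $n$, then
$$uU=v_n+(u-u_n)U+\sum_iz_iU_i'$$
for certain rotations $U_i'$. The first term has the extension $\Phi_n$, whose norm is at most 6 by (7). By (1) and (11), the second term and the sum each have an extension of norm at most 1. This proves (13). The rest of the proof uses only (13) and cotype 2.

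Let $z\in E\otimes E$, where $E\subset X_\infty$ is finite dimensional, and suppose that $z$ has injective norm 1. The factorization theorem, applied to $z:E^*\to E$, gives a pair $u$ with $z=\sum u^1e_k\otimes u^2e_k$ and $\|u\|^2\le\Gamma$. This sum is unchanged when $u$ is rotated. By (13) and (2), the projective norm of $z$ is at most $K^2\Gamma$. Property (a) follows by density.

Applying (13) to $(a,a)$, we see that for each $a:\ell_2^r\to X_\infty$ there are a rotation $U$ and an $X_\infty$-valued function $\phi$ of finitely many signs such that
$$\mathbb E\phi=0,\qquad\mathbb E\varepsilon_k\phi=aUe_k,\qquad\|\phi\|_\infty\le K\|a\|.\tag{14}$$
Let $b:\ell_2^r\to X^*$, and let $\gamma_k$ be independent standard Gaussian variables. If $\sum\|ae_k\|^2\le1$, then $\|a\|\le1$ and
$$\sum\langle be_k,ae_k\rangle=\mathbb E\Big\langle\sum\varepsilon_kbUe_k,\phi\Big\rangle\le2K\,\mathbb E\Big\|\sum\gamma_kbUe_k\Big\|=2K\,\mathbb E\Big\|\sum\gamma_kbe_k\Big\|.$$
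Taking the supremum over such $a$ shows that $X^*$ has cotype 2.

If $w:X\to\ell_2$ is any operator, then (14) and Bessel's inequality bound the Hilbert–Schmidt norm of $wa$ by $K\|w\|\|a\|$. That is, $\pi_2(w)\le K\|w\|$. By taking adjoints and using local reflexivity, the same bound holds for products $\ell_2^r\to X^*\to\ell_2^m$. Thus operators from $X$ or $X^*$ into a Hilbert space are 2-summing, and hence absolutely summing. This proves (b).

The factorization theorem now applies to finite rank operators $u$ on $X$. After enlarging $\Gamma$, it gives
$$\pi_2(u)\le K\Gamma\|u\|.\tag{15}$$
A projection of rank $n$ has 2-summing norm at least $\sqrt n$, so (d) holds.

For (c), let $u:X\to X_\infty$ have finite rank. Write $u=aw$, with $w:X\to\ell_2^r$, $a:\ell_2^r\to X_\infty$ and $\|a\|\|w\|\le\Gamma\|u\|$. After rotating and increasing $r$, we may suppose that (14) holds with $U=I$. For any $x:\ell_2^r\to X$, cotype 2 and the ideal property of Gaussian averages bound $\pi_2(x)$ by a constant multiple of $\mathbb E\|\sum\gamma_kxe_k\|$. Hence, with $K'$ depending only on $X$,
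$$\Big|\sum\langle w^*e_k,xe_k\rangle\Big|\le\pi_2(w)\pi_2(x)\le K'\|w\|\,\mathbb E\Big\|\sum\varepsilon_kxe_k\Big\|.$$
The Hahn–Banach theorem gives $\psi\in D_r\otimes X^*$ with $\mathbb E\varepsilon_k\psi=w^*e_k$ and $\|\psi\|_\infty\le K'\|w\|$.

The operator $u'=\delta^{-1}\mathbb E(J_\delta\psi\otimes\phi)$ has nuclear norm at most $\delta^{-1}KK'\Gamma\|u\|$. In its Walsh expansion the term of degree zero vanishes and the terms of degree one add up to $u$. The Cauchy–Schwarz inequality, applied to the remaining terms of $\langle x^*,u'x\rangle$, gives $\|u-u'\|\le\delta KK'\Gamma\|u\|$. Fix $\delta$ so that this is at most $\|u\|/4$. By density, every approximable $u$ is then within $\|u\|/2$ of an operator whose nuclear norm is at most a fixed multiple of $\|u\|$. Iteration shows that $u$ is nuclear. ∎

**Proposition 2.** *The maps $T_k$ extend to commuting compact operators on $X$, of norm at most 12, which converge strongly to the identity.*

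**Proof.** The bound follows from $|x|_0\le6\|x\|$. Strong convergence follows because $T_k=I$ on $X_k$.

We show by induction that the tree has only finitely many nodes of each depth. Let $i\ge1$, and suppose that all nodes of depth less than $i$ lie in $\{0,\dots,M\}$. We claim that
$$\text{every }x\in X_\infty\text{ can be written as }x=y+z,\text{ with }y\in X_M\text{ and }|z|_i\le12\|x\|.\tag{16}$$
By (10) and the condition on the unit ball, it suffices to split each elementary vector
$$g=\lambda_j(\alpha)T^\alpha(\Phi_n^s-\Phi_m^s)(\omega)$$
as $y+z$ with $y\in X_M$ and $|z|_{i-1}\le6$. If $d(n)\le i-1$, then $g\in X_M$. If $j\ge i-1$, then (9) applies to $g$. Otherwise there is a node $c$ of depth $i-1$ with $m\prec c\prec n$, and we use
$$\Phi_n-\Phi_m=(\Phi_c-\Phi_m)+(\Phi_n-\Phi_c).$$
The first part contributes a vector in $X_M$. The second contributes an elementary vector of depth $i-1$, multiplied by $\lambda_j(\alpha)/\lambda_{i-1}(\alpha)\le1$. So (9) again applies, and (16) is proved.

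Choose functionals $f_1,\dots,f_t$ on $X_\infty$, of norm at most one for $|\cdot|_i$, such that $|y|_i\le2\max_l|f_l(y)|$ on $X_M$. For $x=y+z$ as in (16),
$$|x|_i\le2\max_l|f_l(x)|+3|z|_i\le2\max_l|f_l(x)|+36\|x\|.\tag{17}$$
By (8) and (10), the map $\Theta x=(f_1(x),\dots,f_t(x),P_{i-1}x)$ is bounded. Its range has finite dimension, say $\rho$.

Suppose that some node $m$ of depth $i-1$ has infinitely many children. For each child $c$, the pair $\Theta v_c$ is described by $2\rho$ finitely supported vectors of $\ell_2$. So there is a rotation $U_c$, fixing $e_1,\dots,e_{r_m}$, such that $\Theta v_cU_c$ has length $r_m+2\rho$. The pairs $\Theta v_cU_c$ form a bounded set in a finite dimensional space. Hence there are children $c<c'$ for which $\Theta(v_{c'}U_{c'}-v_cU_c)$ is as small as we please.

Since $\|v_{c'}U_{c'}-v_cU_c\|\le2\eta$, it follows from (17) that $c$ and $c'$ can be chosen so that both inequalities in (11) hold with $w=v_{c'}$ and $U=U_{c'}U_c^{-1}$. Thus $v_{c'}$ matches $c$. But the search at stage $c'$ stopped at $m$, with the pair $v_{c'}$, because no existing child of $m$ was matched. This contradiction completes the induction.

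Consequently (16) holds for every $i$, with $M$ depending on $i$. Fix $k$. Since $N_k\ge2$, we have $\Lambda_{i,k}\|T_kz\|\le|z|_i$. Also $T_kX_M\subseteq X_M$. Therefore
$$\mathrm{dist}(T_kx,X_M)\le\frac{12}{\Lambda_{i,k}}\,\|x\|\qquad(x\in X).$$
As $X_M$ is finite dimensional and $\Lambda_{i,k}\to\infty$ when $i\to\infty$, the operator $T_k$ is compact. ∎

Properties (a)–(d) are unaffected by passing to an equivalent norm. The metric property may therefore be obtained by the renorming argument which Johnson [Js] used for commuting finite rank approximations.

**Proposition 3.** *Under an equivalent norm, $X$ has the metric compact approximation property. For all large $k$, the compact operator $T_k$ is not approximable, and so is not nuclear.*

**Proof.** Since $T_j$ is compact, $\|T_kT_j-T_j\|\to0$ as $k\to\infty$. Choose a subsequence $(V_k)$ of $(T_k)$ with $\|V_kV_j-V_j\|\le2^{-k}$ for $j<k$, and put $\|x\|'=\sup_j\|V_jx\|$. Then $\|x\|\le\|x\|'\le12\|x\|$. By commutativity,
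$$\|V_jV_kx\|\le(1+2^{-k})\|x\|'\quad(j\ne k),\qquad\|V_j^2x\|\le12\|x\|'.$$
Hence the compact operators $(n+12)^{-1}(V_1+\cdots+V_n)$ are contractions for $\|\cdot\|'$. They converge to the identity strongly, and so uniformly on compact sets.

Inequality (15) extends to approximable operators. If $T_k$ is approximable, then $\sqrt{\dim X_k}\le\pi_2(T_k)\le12K\Gamma$, and this can hold for only finitely many $k$. ∎

The quotient of the compact operators on $X$ by the nuclear operators is in fact infinite dimensional. This follows from (c), because the compact-by-approximable algebra is infinite dimensional for every space which has the bounded compact approximation property but not the approximation property, see [T & W], Section 3.

It also follows that every separable space $E$ of cotype 2 is contained in a separable Pisier space with a compact non-nuclear operator. Starting from $E$, apply Lemma 2, with $L=D_r\oplus D_r$, once for each member of a dense sequence of pairs of norm at most $\eta$ in the successive spaces. Together with (1), this gives a separable space $Y\supseteq E$ of cotype 2, with a dense subspace in which every pair $v$ has an extension of norm at most $2\|v\|/\eta$. No rotation is needed in $Y$, so a dense subspace of $X\oplus_\infty Y$ satisfies (13). The proof of Proposition 1 shows that $X\oplus_\infty Y$ is a Pisier space, and for large $k$ the operator $T_k\oplus0$ is compact but not nuclear.
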